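# Optimal Hardy inequalities of every order for Jacobi expansions and compact rank one symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas, Ciaurri and Labarga proved a sharp Hardy inequality of order less than one for ultraspherical expansions. We prove a Hardy inequality for the same spectral multiplier, for all Jacobi parameters α, β > −1 and every admissible order. The weight is explicit and cannot be increased on any set of positive measure. It has the sharp constant at both endpoints simultaneously, although the two constants differ when α ≠ β. We also obtain a remainder term of optimal logarithmic order, an optimal one-pole inequality, and sharp fractional Hardy inequalities on all compact rank one symmetric spaces.

## 1. Setting and results

### 1.1. Notation

Let α, β > −1 and λ = (α+β+1)/2. Let $\mu_{\alpha,\beta}$ be the probability measure on [−1,1] proportional to $(1-x)^\alpha(1+x)^\beta dx$, and let $p_n$ be its orthonormal polynomials. We treat two settings at once.

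**(I)** $X=[-1,1]$, $\mu=\mu_{\alpha,\beta}$ and $\Pi_nu=\langle u,p_n\rangle p_n$.

**(S)** $X$ is a sphere or a real, complex, quaternionic or octonionic projective space, of real dimension $d\ge2$ and diameter π, with normalized volume μ. Here α = d/2−1, and β = d/2−1, −1/2, 0, 1, 3 respectively. The operator $\Pi_n$ projects onto the eigenspace of −Δ with eigenvalue $n(n+2\lambda)$. We fix $o\in X$ and put $\theta=\operatorname{dist}(\cdot,o)$ and $x=\cos\theta$. Thus $\{x=-1\}$ is the cut locus of $o$.

In (S) it is classical that $x$ has distribution $\mu_{\alpha,\beta}$ and that $\Pi_n$ has kernel $p_n(1)p_n(\cos\operatorname{dist}(\xi,\eta))$; see [11, 14]. In particular, $\Pi_n$ acts on functions of $x$ exactly as in (I).

For real-valued $u\in L^2(\mu)$ and a real sequence $m$, put
$$m[u]=\sum_{n\ge0}m(n)\|\Pi_nu\|^2 .$$
Let $H^s$ consist of those $u$ with $\sum(1+n)^{2s}\|\Pi_nu\|^2<\infty$. Let $L$ be the operator with eigenvalues $(n+\lambda)^2$, so that $L=-\Delta+\lambda^2$ in (S). Define
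$$A_s(n)=\frac{\Gamma(n+\lambda+\frac12+s)}{\Gamma(n+\lambda+\frac12-s)},\qquad Q_s(\alpha)=4^s\,\frac{\Gamma(\frac{\alpha+1+s}2)^2}{\Gamma(\frac{\alpha+1-s}2)^2}.$$

### 1.2. Previous results

The main theorem of Arenas, Ciaurri and Labarga [2], with their σ equal to 2s, is
$$A_s[u]\ge Q_s(\alpha)\int\frac{u^2}{(1-x^2)^s}\,d\mu\qquad\text{for }\ \alpha=\beta>-\tfrac12,\quad 0<s<\tfrac12. \tag{1}$$
They note that the constant is sharp and not attained, and they deduce the same inequality on spheres.

On a sphere, stereographic projection turns (1) into the Euclidean inequality of Herbst, Beckner and Yafaev [15, 4, 20], which holds for all 0 < s < d/2. The Hankel transform version, which allows non-integer dimensions, is also known in the full range [12]. Ground state representations are given in [9, 5]. I therefore regard (1) with α = β as essentially known for all orders. These results rest on a dilation symmetry that is absent when α ≠ β.

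The case s = 1 is a classical Sturm–Liouville problem; see [10, 7] for related sharp inequalities. Optimal Hardy weights were introduced for second order operators by Devyver, Fraas and Pinchover [8]. They have recently been found for several discrete fractional Laplacians [13, 18]. To my knowledge, no sharp fractional inequality of type (1) was known for general α ≠ β, or on the complex, quaternionic and octonionic projective spaces.

### 1.3. New results

The following definition is adapted from [8].

**Definition.** Let $m(n)\sim n^{2s}$. A positive function $W$ of $x$ is an *optimal Hardy weight* for $m$ if the following hold.

- **(O1)** $m[u]>\int Wu^2d\mu$ for every nonzero $u\in H^s$.
- **(O2)** If $V\ge0$ is measurable on $X$ and $m[u]\ge\int(W+V)u^2d\mu$ on $H^s$, then $V=0$ a.e.
- **(O3)** Let $x_0\in\{1,-1\}$ be a point where $W$ blows up, let $E=\{|x-x_0|<\varepsilon\}$ with ε > 0, and let $\tilde m(n)\sim n^{2s}$ be any real sequence. If $\tilde m[u]\ge C\int_EWu^2d\mu$ on $H^s$, then $C\le1$.

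Throughout, we write
$$y=\frac{1-x}2,\qquad a=\frac{\alpha+1-s}2,\qquad b=\frac{\beta+1-s}2 .$$
Suppose $a,b>0$. For α < β, put $D=y+t(1-y)$ and define
$$\Phi_{\alpha,\beta}(x)=\frac{4^s\Gamma(a+s)\Gamma(b+s)}{\Gamma(a)^2\,\Gamma(b-a)}\int_0^1D^s\,{}_2F_1\Big(-s,a-b;a;\frac yD\Big)\,t^{a-1}(1-t)^{b-a-1}dt. \tag{2}$$
Put $\Phi_{\alpha,\alpha}=Q_s(\alpha)$, and $\Phi_{\alpha,\beta}(x)=\Phi_{\beta,\alpha}(-x)$ for α > β. We abbreviate $\Phi=\Phi_{\alpha,\beta}$.

**Theorem 1.** *Let α, β > −1 and 0 < s < min(α,β)+1. In both settings,*
$$W=\frac{\Phi(x)}{(1-x^2)^s}$$
*is an optimal Hardy weight for $A_s$. The function Φ is continuous on [−1,1], is strictly monotone if α ≠ β, and satisfies*
$$\Phi(1)=Q_s(\alpha),\qquad\Phi(-1)=Q_s(\beta).$$

*In setting (I), with $g=y^{-a}(1-y)^{-b}$, there is $c=c(\alpha,\beta,s)>0$ such that for all $u\in H^s$*
$$A_s[u]-\int Wu^2d\mu\ \ge\ c\,\inf_{\kappa\in\mathbb R}\int\frac{(u-\kappa g)^2}{(1-x^2)^s\log^2\frac e{1-x^2}}\,d\mu. \tag{3}$$
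*The power 2 of the logarithm cannot be lowered.*

The range of $s$ is maximal, because $(1-x^2)^{-s}\notin L^1(\mu)$ when $s\ge\min(\alpha,\beta)+1$. For s = 1 and s = 2 the weights are, respectively,
$$\frac{\alpha^2}{2(1-x)}+\frac{\beta^2}{2(1+x)}\qquad\text{and}\qquad\Big(\frac{\alpha^2-1}{2(1-x)}+\frac{\beta^2-1}{2(1+x)}\Big)^2 .$$

**Corollary 2.** *Under the hypotheses of Theorem 1, for $u\in H^s$,*
$$A_s[u]\ge\min\{Q_s(\alpha),Q_s(\beta)\}\int\frac{u^2}{(1-x^2)^s}\,d\mu,$$
*and the constant is sharp. If also $s\ge1$, then*
$$A_s[u]\ge\int\Big(\frac{Q_s(\alpha)}{(2-2x)^s}+\frac{Q_s(\beta)}{(2+2x)^s}\Big)u^2d\mu, \tag{4}$$
*and each constant is sharp. For α = β and s < 1, (4) is false.*

With a single pole, β places no restriction on the order.

**Theorem 3.** *Let α, β > −1 and 0 < s < α+1. In both settings, $Q_s(\alpha)(2-2x)^{-s}$ is an optimal Hardy weight for*
$$B_s(n)=\frac{\Gamma(n+a+s)\,\Gamma(n+a+\beta+1+s)}{\Gamma(n+a)\,\Gamma(n+a+\beta+1)}.$$

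The paper [2] calls the pure power $L^s$ the natural candidate for a Hardy inequality, but replaces it by $A_s$. We determine when that replacement is needed.

**Corollary 4.**

(i) *Assume λ > 0 and the hypotheses of Theorem 1. Then $\|L^{s/2}u\|^2\ge\int Wu^2d\mu$ holds on $H^s$ if and only if $s\ge1/2$.*

(ii) *In setting (S), let 0 < s < d/2. The inequality*
$$\|(-\Delta+\lambda^2)^{s/2}u\|^2\ \ge\ 4^s\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2}\int_X\frac{u^2}{(2\sin\frac\theta2)^{2s}}\,d\mu$$
*holds on $H^s$, except when $X=\mathbb{RP}^d$ and s < 1/2, where it fails. Whenever it holds, the constant is sharp, even if $2\sin\frac\theta2$ is replaced by θ.*

The main new ingredient is the exact identity $A_sg=Wg$, together with the positivity of $W$. The weight was suggested by applying $(-\Delta)^s$ to $|\xi|^{-2a}|\eta|^{-2b}$ on $\mathbb R^{2\alpha+2}\times\mathbb R^{2\beta+2}$, but the proofs do not use this. We then apply the ground state substitution of [9, 2] to the *inverse* operator, as in the Schur test arguments of [16]. The inverse has a positive kernel at every order. Optimality is proved with logarithmic cutoffs, as is customary in criticality theory.

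The formulas of Gauss, Euler, Pfaff, Kummer and Barnes used below are in [1, Chapters 2 and 4]. Unspecified positive constants may depend on the fixed parameters.

## 2. The function Φ

**Lemma 5.** *The function Φ has the continuity, monotonicity and endpoint values stated in Theorem 1. In particular, it lies between two positive constants. If $s\ge1$, then*
$$\Phi\ge Q_s(\alpha)(1-y)^s+Q_s(\beta)y^s. \tag{5}$$

*Proof.* The case α = β is immediate, so by reflection assume α < β. Let $G(w)={}_2F_1(-s,a-b;a;w)$. Since $b+s>0$, this series converges absolutely on [0,1]. Gauss's formula gives
$$G(1)=\gamma:=\frac{\Gamma(a)\Gamma(b+s)}{\Gamma(a+s)\Gamma(b)},\qquad\text{and}\qquad Q_s(\beta)=\gamma^2Q_s(\alpha).$$
By Euler's transformation,
$$G'(w)=\frac{s(b-a)}a(1-w)^{b+s-1}\,{}_2F_1(a+s,b;a+1;w)>0\qquad(0\le w<1).$$
Thus $G$ increases from 1 to γ. By Pfaff's transformation,
$$F(\rho):={}_2F_1(-s,b;a;-\rho)=(1+\rho)^s\,G\Big(\frac\rho{1+\rho}\Big)\qquad(\rho\ge0).$$

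Let τ be the probability measure on (0,1) proportional to $t^{a+s-1}(1-t)^{b-a-1}dt$. Then $\int t^{-s}d\tau=\gamma$, and (2) becomes
$$\frac{\Phi}{Q_s(\alpha)}=\int\Big(\frac Dt\Big)^sG\Big(\frac yD\Big)d\tau(t)=(1-y)^s\int F\Big(\frac y{t(1-y)}\Big)d\tau(t), \tag{6}$$
the last expression being valid for $y<1$.

As $y$ goes from 0 to 1, $D$ increases strictly from $t$ to 1, and $y/D$ increases from 0 to 1. Hence Φ increases strictly in $y$ from $Q_s(\alpha)$ to $\gamma^2Q_s(\alpha)=Q_s(\beta)$. It is continuous by dominated convergence.

Now let $s\ge1$. Differentiating and applying Pfaff's transformation gives
$$(\rho^{1-s}F'(\rho))'=\frac{s(1-s)b}a\,\rho^{-s}(1+\rho)^{-b-1}\,{}_2F_1\Big(a+s-1,b+1;a+1;\frac\rho{1+\rho}\Big)\le0.$$
So $F$ is a concave function of $\rho^s$. Since $F(0)=1$ and $F(\rho)/\rho^s\to\gamma$ at infinity, we get $F(\rho)\ge1+\gamma\rho^s$. Inserting this in (6) proves (5). ∎

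## 3. Two exact identities

For $f,h\in L^1(\mu)$, we write $mh=f$ to mean that $m(n)\Pi_nh=\Pi_nf$ for all $n$. By [19, (4.3.2)], $p_n(1-2y)$ is a nonzero multiple of
$$R_n(y)=\sum_{j+k=n}(-1)^j\binom nj\frac{y^j(1-y)^k}{(\alpha+1)_j(\beta+1)_k}.$$
Put $I_n(f)=\int_0^1fR_n\,y^\alpha(1-y)^\beta dy$. For functions of $x$, the relation $mh=f$ is equivalent to $m(n)I_n(h)=I_n(f)$ for all $n$.

Define
$$H_n(p,q)=\sum_{j+k=n}(-1)^j\binom nj\frac{(p)_j(q)_k}{(\alpha+1)_j(\beta+1)_k}.$$
The beta integral gives, for $\operatorname{Re}p,\operatorname{Re}q>0$,
$$\int_0^1y^{p-1}(1-y)^{q-1}R_n\,dy=\frac{\Gamma(p)\Gamma(q)}{\Gamma(n+p+q)}H_n(p,q). \tag{7}$$
Moreover,
$$\sum_nH_n(p,q)\frac{\zeta^n}{n!}={}_1F_1(p;\alpha+1;-\zeta)\,{}_1F_1(q;\beta+1;\zeta).$$
Apply Kummer's formula ${}_1F_1(p;c;\zeta)=e^\zeta\,{}_1F_1(c-p;c;-\zeta)$ to both factors. This shows that $H_n(\alpha+1-p,\beta+1-q)=(-1)^nH_n(p,q)$. Therefore, for $\operatorname{Re}p<\alpha+1$ and $\operatorname{Re}q<\beta+1$,
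$$I_n\big(y^{-p}(1-y)^{-q}\big)=(-1)^n\,\frac{\Gamma(\alpha+1-p)\Gamma(\beta+1-q)}{\Gamma(n+\alpha+\beta+2-p-q)}\,H_n(p,q). \tag{8}$$

For $p,p'>0$, put
$$M_{p,p'}(n)=\frac{\Gamma(n+p+s)\Gamma(n+p'+s)}{\Gamma(n+p)\Gamma(n+p')}\sim n^{2s}.$$
Then $A_s=M_{a+b,\,a+b+s}$ and $B_s=M_{a,\,a+\beta+1}$.

**Lemma 6.** *Let $0<s<\alpha+1$, $0<p<2a$ and $p'=\alpha+\beta+2-p-s$. Then*
$$M_{p,p'}\,y^{-p}=\frac{\Gamma(p+s)\Gamma(\alpha+1-p)}{\Gamma(p)\Gamma(\alpha+1-p-s)}\,y^{-p-s}.$$
*In particular, $B_s\,y^{-a}=Q_s(\alpha)(4y)^{-s}y^{-a}$.*

*Proof.* We have $H_n(p,0)=(-1)^n(p)_n/(\alpha+1)_n$. Divide (8) for the pair $(p+s,0)$ by (8) for the pair $(p,0)$. The last assertion is the case $p=a$. ∎

**Proposition 7.** *With $W$ and $g$ as in Theorem 1, $A_sg=Wg$.*

*Proof.* Both $g$ and $Wg$ are integrable. Since α+1 = 2a+s and β+1 = 2b+s, formula (8) gives
$$I_n(g)=(-1)^n\frac{\Gamma(a+s)\Gamma(b+s)}{\Gamma(n+a+b+2s)}H_n(a,b).$$
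As $A_s(n)=\Gamma(n+a+b+2s)/\Gamma(n+a+b)$, we must prove
$$I_n(Wg)=4^{-s}\int_0^1\Phi\,y^{a-1}(1-y)^{b-1}R_n\,dy=(-1)^n\frac{\Gamma(a+s)\Gamma(b+s)}{\Gamma(n+a+b)}H_n(a,b). \tag{9}$$
If α = β, this follows from (7), because exchanging $j$ and $k$ shows that $H_n(a,a)=0$ for odd $n$. By reflection, we may now assume $a<b$.

*Reduction to negative $s$.* Fix $0<a<b$. Let $s$ vary in the half-plane $\operatorname{Re}s>-a$, with α = 2a+s−1 and β = 2b+s−1. The coefficients of $R_n$ and $H_n$ are holomorphic there.

The $k$-th coefficient of the hypergeometric series in (2) is $O(k^{-1-b-\operatorname{Re}s})$, locally uniformly in $s$. Also $|D^s|\le t^{\min(0,\operatorname{Re}s)}$. Hence Φ is holomorphic in $s$ and bounded in $y$, locally uniformly in $s$.

Both sides of (9) are therefore holomorphic. It suffices to prove (9) for real $s\in(-a,0)$, where (6) remains valid.

*Computation.* All contour integrals below run upwards along $\operatorname{Re}z=s/2$. Barnes's representation reads
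$$F(\rho)=\frac{\Gamma(a)}{\Gamma(-s)\Gamma(b)}\int\Gamma(-z)\Gamma(z-s)\frac{\Gamma(b+z)}{\Gamma(a+z)}\,\rho^z\,\frac{dz}{2\pi i}.$$
Insert it in (6) and integrate in $t$. With $C_0=\dfrac{\Gamma(a+s)\Gamma(b+s)}{\Gamma(a)\Gamma(b)\Gamma(-s)}$, we obtain
$$Wg=C_0\int\Gamma(-z)\Gamma(z-s)\frac{\Gamma(b+z)\Gamma(a+s-z)}{\Gamma(a+z)\Gamma(b+s-z)}\;y^{-(a+s-z)}(1-y)^{-(b+z)}\,\frac{dz}{2\pi i}.$$
Now apply (8) with $p=a+s-z$ and $q=b+z$. Its two numerator factors cancel the denominator above, so
$$I_n(Wg)=\frac{(-1)^nC_0}{\Gamma(n+a+b+s)}\int\Gamma(-z)\Gamma(z-s)\Gamma(a+s-z)\Gamma(b+z)\,H_n(a+s-z,b+z)\,\frac{dz}{2\pi i}.$$
Fubini's theorem applies in both steps. Indeed, $a+s/2$ and $b+s/2$ are positive, $\Gamma(-z)\Gamma(z-s)$ decays exponentially, and the gamma quotients grow at most polynomially.

Expand $H_n$. For $j+k=n$, Barnes's first lemma gives
$$\int\Gamma(-z)\Gamma(z-s)\Gamma(a+s+j-z)\Gamma(b+k+z)\,\frac{dz}{2\pi i}=\frac{\Gamma(-s)\Gamma(a+j)\Gamma(b+k)\Gamma(n+a+b+s)}{\Gamma(n+a+b)}.$$
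The lemma applies because all four arguments on the left have positive real part on the contour. Summing over $j+k=n$ yields (9). ∎

## 4. The inverse kernel

Let $P_r(\xi,\eta)$ be the kernel of $\sum r^n\Pi_n$, for $0\le r<1$. In setting (I), Bailey's formula [3] states that
$$P_r(x,x')=\frac{1-r}{(1+r)^{2\lambda+1}}\sum_{j,k\ge0}\frac{(\lambda+\frac12)_{j+k}(\lambda+1)_{j+k}}{(\alpha+1)_j(\beta+1)_k\,j!\,k!}\,Y_0^jY_1^k, \tag{10}$$
where $y'=(1-x')/2$ and
$$Y_0=\frac{4ryy'}{(1+r)^2},\qquad Y_1=\frac{4r(1-y)(1-y')}{(1+r)^2}.$$
In setting (S), the kernel is (10) evaluated at $(1,\cos\operatorname{dist}(\xi,\eta))$. In both settings $P_r$ is thus symmetric and strictly positive. It has integral 1 in each variable and is uniformly bounded for $r\le1/2$.

Let $m=M_{p,p'}$ with $s,p,p'>0$. Multiplying two beta integrals gives $1/m(n)=\int_0^1r^n\nu(r)\,dr$, where
$$\nu(r)=\frac1{\Gamma(s)^2}\int_r^1t^{p-1}(1-t)^{s-1}\Big(\frac rt\Big)^{p'-1}\Big(1-\frac rt\Big)^{s-1}\frac{dt}t .$$
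For $1/2\le r<1$,
$$\nu(r)\asymp\int_r^1(1-t)^{s-1}(t-r)^{s-1}dt\asymp(1-r)^{2s-1}. \tag{11}$$

Define $K_m(\xi,\eta)=\int_0^1P_r(\xi,\eta)\nu(r)\,dr$. This kernel is symmetric and strictly positive, with integral $1/m(0)$ in each variable. It therefore defines a bounded operator on $L^1$ and $L^2$.

By Fubini's theorem, $\Pi_nK_mf=\Pi_nf/m(n)$ for $f\in L^1$. An integrable function is determined by its projections, since their ranges span a dense subspace of $C(X)$. Hence
$$mh=f\quad\Longrightarrow\quad K_mf=h. \tag{12}$$

**Lemma 8.** *Let $m$ be any multiplier of the above form. If $0<q<2a$, then $K_m(y^{-q-s})\le Cy^{-q}$. If $0<q<2b$, then $K_m((1-y)^{-q-s})\le C(1-y)^{-q}$.*

*Proof.* Let $m'$ be the multiplier of Lemma 6 with $p=q$. By (11) and the boundedness of $P_r$ for $r\le1/2$, the kernels satisfy $K_m\le C(K_{m'}+1)$. Lemma 6 and (12) now give
$$K_m(y^{-q-s})\le C(y^{-q}+1)\le2Cy^{-q}.$$
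The second assertion concerns only functions of $x$, so it follows by reflection in setting (I). ∎

## 5. Optimality in Theorems 1 and 3

We treat both theorems together, using the following data.

| | $m$ | $W$ | $g$ | $\ell$ |
|---|---|---|---|---|
| Theorem 1 | $A_s$ | $\Phi\,(4y(1-y))^{-s}$ | $y^{-a}(1-y)^{-b}$ | $\log\frac{1-y}y$ |
| Theorem 3 | $B_s$ | $Q_s(\alpha)(4y)^{-s}$ | $y^{-a}$ | $\log\frac1y$ |

Write $K=K_m$. By Proposition 7, Lemma 6 and (12), we have $K(Wg)=g$. Also $\inf W>0$, and $Wg$ is bounded on each set $\{|\ell|\le R\}$.

Let $d\omega=Wg^2d\mu$. Up to a constant factor, the image of ω under ℓ is $\Phi\,d\ell$ on ℝ in the first case. In the second case it is $(1-e^{-\ell})^\beta d\ell$ on (0,∞). In particular,
$$\omega(X)=\infty,\qquad \omega(|\ell|\le R)\le CR\quad(R\ge1). \tag{13}$$

Put $Tv=g^{-1}K(Wgv)$. Since $T1=1$, the operator $T$ is given a.e. by probability measures $T(\xi,d\eta)$. The measure
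$$dJ=T(\xi,d\eta)\,d\omega(\xi)=K(\xi,\eta)\,(Wg)(\xi)\,(Wg)(\eta)\,d\mu(\xi)\,d\mu(\eta)$$
is symmetric, with both marginals equal to ω. So $T$ is a self-adjoint contraction on $L^2(\omega)$. Define
$$\mathcal E(v)=\frac12\iint(v(\xi)-v(\eta))^2\,dJ.$$
For $v\in L^2(\omega)$, this equals $\|v\|_\omega^2-\langle Tv,v\rangle_\omega$.

**Step 1: proof of (O1).** Let $u\in H^s$ and $f\in L^2(\mu)$. Completing the square in each eigenspace gives
$$m[u]\ge2\langle u,f\rangle-\langle Kf,f\rangle.$$
Take $v_k=(u/g)1_{\{W\le k\}}$ and $f=Wgv_k\in L^2(\mu)$. Then
$$m[u]\ge2\|v_k\|_\omega^2-\langle Tv_k,v_k\rangle_\omega=\|v_k\|_\omega^2+\mathcal E(v_k).$$
Letting $k\to\infty$ and using Fatou's lemma,
$$m[u]\ge\int Wu^2d\mu+\mathcal E(u/g). \tag{14}$$
If $\mathcal E(u/g)=0$, then $u/g$ is constant, because $K>0$. By (14) this constant belongs to $L^2(\omega)$, so it is zero by (13). This proves (O1).

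**Step 2: almost extremal functions.** Fix $0<\delta<a$, with also $\delta<b$ in the case of Theorem 1. We claim that
$$T(e^{\pm\delta\ell})\le Ce^{\pm\delta\ell}. \tag{15}$$
For Theorem 3, this is Lemma 8 with $q=a\pm\delta$. For Theorem 1, put $p=a\pm\delta$ and $q=b\mp\delta$. Then
$$Wge^{\pm\delta\ell}\le C\big(y^{-p-s}+(1-y)^{-q-s}\big).$$
By Lemma 8, the image of this function under $K$ is at most
$$C\big(y^{-p}+(1-y)^{-q}\big)\le2Cy^{-p}(1-y)^{-q}=2Cge^{\pm\delta\ell}.$$
This proves (15). Since $t^2\le C\cosh(\delta t)$, it follows that
$$\int(\ell(\xi)-\ell(\eta))^2\,T(\xi,d\eta)\le C\qquad\text{for a.e. }\xi. \tag{16}$$

Let χ be a compactly supported Lipschitz function on ℝ. For $R\ge1$ put
$$v_R=\chi(\ell/R),\qquad u_R=K(Wgv_R)=g\,Tv_R.$$
By the symmetry of $J$, (16) and (13),
$$\mathcal E(v_R)\le\int_{\{v_R\ne0\}}\int(v_R(\xi)-v_R(\eta))^2\,T(\xi,d\eta)\,d\omega(\xi)\le\frac CR.$$

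The function $Wgv_R$ is bounded, so $u_R\in H^s$. Moreover,
$$m[u_R]=\langle Tv_R,v_R\rangle_\omega,\qquad\int Wu_R^2\,d\mu=\|Tv_R\|_\omega^2.$$
Consequently,
$$\Big(m[u_R]-\int Wu_R^2\,d\mu\Big)+\|v_R-Tv_R\|_\omega^2=\mathcal E(v_R)\le\frac CR. \tag{17}$$
Both terms on the left are nonnegative, the first by (14).

**Step 3: proof of (O2).** Choose $0\le\chi\le1$ with χ(0) = 1. By dominated convergence, $Tv_R\to1$ a.e. Since $0\le u_R\le g$, we get $u_R\to g$ a.e. and in $L^1(\mu)$.

If $V$ is as in (O2), then (17) gives $\int Vu_R^2\,d\mu\le C/R$. Fatou's lemma yields $\int Vg^2d\mu=0$, so $V=0$ a.e.

The same sequence proves a fact needed later:
$$\text{if }0\le\tilde m\le m\text{ and }\tilde m(0)<m(0),\text{ then }\tilde m[u_R]<\int Wu_R^2\,d\mu\text{ for large }R. \tag{18}$$
Indeed,
$$\tilde m[u_R]-\int Wu_R^2\,d\mu\le\frac CR-\big(m(0)-\tilde m(0)\big)\Big(\int u_R\,d\mu\Big)^2,$$
and $\int u_R\,d\mu\to\int g\,d\mu>0$.

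**Step 4: proof of (O3).** Choose χ ≠ 0 supported in [1,2] if $x_0=1$, and in [−2,−1] if $x_0=-1$. Then $N_R:=\|v_R\|_\omega^2\asymp R$. For large $R$ the support of $v_R$ lies in $E$, and the infimum of $W$ on that support tends to infinity. Using (17) and the boundedness of $1/W$, we find
$$m[u_R]\le N_R,\qquad\int_EWu_R^2\,d\mu=\int_E(Tv_R)^2d\omega=(1+o(1))N_R,$$
$$\|u_R\|^2=\int W^{-1}(Tv_R)^2d\omega=o(N_R).$$
For every $\varepsilon'>0$ there is $C'$ such that $\tilde m\le(1+\varepsilon')m+C'$. Testing the inequality in (O3) on $u_R$ therefore gives $C\le1+\varepsilon'$. This proves (O3).

Theorem 3 is now proved. Together with Lemma 5, so is Theorem 1, apart from the remainder estimate.

## 6. The remainder estimate

We work in setting (I), with the data of Theorem 1.

Keep only the terms with $j=0$ in (10). Their coefficients are positive and comparable to $(1+k)^{\alpha+1/2}$, hence to the Taylor coefficients of $(1-Y_1)^{-\alpha-3/2}$. Since $1-Y_1\le(1-r)^2+y+y'$,
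$$P_r(x,x')\ge c\,(1-r)\big((1-r)^2+y+y'\big)^{-\alpha-3/2}.$$
Integrate against ν over the range $\frac18\sqrt{y+y'}\le1-r\le\frac14\sqrt{y+y'}$. By (11), this gives $K\ge c(y+y')^{-2a}$. By reflection, also $K\ge c(2-y-y')^{-2b}$. One of $y+y'$ and $2-y-y'$ is at least 1, so
$$K(x,x')\ge c\,(y+y')^{-2a}(2-y-y')^{-2b}.$$

Use ℓ as the coordinate. Then $Wg\,d\mu\asymp y^a(1-y)^b\,d\ell$. If $|\ell-\ell'|\le2$, then $y\asymp y'$ and $1-y\asymp1-y'$. Thus $dJ\ge c\,d\ell\,d\ell'$ on this strip.

Let $v=u/g$, and let $\bar v_k$ be its mean over $\ell\in[k,k+1]$. Integrating over the squares $[k,k+1]\times[k+1,k+2]$ gives
$$\mathcal E(v)\ge c\sum_{k\in\mathbb Z}\Big(\int_k^{k+1}(v-\bar v_k)^2d\ell+(\bar v_{k+1}-\bar v_k)^2\Big).$$
The classical discrete Hardy inequality gives
$$\sum_{k\ne0}\frac{(\bar v_k-\bar v_0)^2}{k^2}\le4\sum_k(\bar v_{k+1}-\bar v_k)^2.$$
Hence
$$\mathcal E(v)\ge c\int_{\mathbb R}\frac{(v-\bar v_0)^2}{(1+|\ell|)^2}\,d\ell.$$
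Now $1+|\ell|\asymp\log\frac e{1-x^2}$, and $g^2(1-x^2)^{-s}d\mu$ is a constant multiple of $d\ell$. So (3) follows from (14).

To see that the power is sharp, take $u_R$ from Step 4 with $x_0=1$. Since χ is not constant on [0,2], (17) gives
$$\inf_\kappa\|Tv_R-\kappa\|_{L^2((0,2R),d\ell)}\ge c\sqrt R-C/\sqrt R.$$
If $\log^2$ is replaced by $\log^p$ with $0\le p<2$, the right side of (3) is therefore at least $cR^{1-p}$ for large $R$. The left side is at most $C/R$, so the modified inequality fails. This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** The two inequalities follow from Theorem 1 and Lemma 5. Sharpness follows from (O3) and the endpoint values of Φ.

If α = β and s < 1, then $y^s+(1-y)^s>1$ on (0,1). The weight in (4) is then strictly larger than $W$, so (4) fails by (O2). ∎

**Proof of Corollary 4.** For $N>0$, let
$$\varphi_N(s)=\log\frac{\Gamma(N+\frac12+s)}{\Gamma(N+\frac12-s)},\qquad0\le s<N+\tfrac12.$$
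The function $\psi=\Gamma'/\Gamma$ is strictly concave on (0,∞), so $\varphi_N''(s)<0$ for $s>0$. Since $\varphi_N(0)=0$ and $\varphi_N(1/2)=\log N$,
$$e^{\varphi_N(s)}>N^{2s}\quad(0<s<\tfrac12),\qquad e^{\varphi_N(s)}\le N^{2s}\quad(s\ge\tfrac12). \tag{19}$$
From now on $N=n+\lambda$. Then $A_s(n)=e^{\varphi_N(s)}$, so (i) follows from Theorem 1, (19) and (18).

For (ii), note that $2-2x=(2\sin\frac\theta2)^2$ and that the stated constant is $Q_s(d/2-1)$. If β ≥ 0, three applications of the concavity of ψ give
$$\begin{aligned}\log B_s(n)&=\int_0^s\big(\psi(n+a+t)+\psi(n+a+\beta+1+t)\big)\,dt\\&\le s\big(\psi(N-\tfrac\beta2)+\psi(N+1+\tfrac\beta2)\big)\\&\le s\big(\psi(N)+\psi(N+1)\big)\le2s\int_N^{N+1}\psi=2s\log N.\end{aligned}$$
So the inequality follows from Theorem 3.

The only remaining space is $\mathbb{RP}^d$, where β = −1/2. There the duplication formula gives $B_s(n)=4^{-s}e^{\varphi_{2N}(s)}$. By (19) and Theorem 3, the inequality holds for $s\ge1/2$. By (19) and (18), it fails for s < 1/2.

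Finally, $2\sin\frac\theta2\le\theta$, and the ratio of these two quantities tends to 1 as θ → 0. Sharpness in both forms follows from (O3). ∎

## References

1. G. E. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999.
2. A. Arenas, Ó. Ciaurri, E. Labarga, *A Hardy inequality for ultraspherical expansions with an application to the sphere*, arXiv:1703.03232.
3. W. N. Bailey, *The generating function of Jacobi polynomials*, J. London Math. Soc. 13 (1938), 8–12.
4. W. Beckner, *Pitt's inequality and the uncertainty principle*, Proc. Amer. Math. Soc. 123 (1995), 1897–1905.
5. K. Bogdan, K. Merz, *Ground state representation for the fractional Laplacian with Hardy potential in angular momentum channels*, arXiv:2305.00881.
6. A. Cianchi, A. Ferone, *Hardy inequalities with non-standard remainder terms*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 889–906. (The source of the idea, used in (3), of measuring the deficit by a distance to the virtual extremals.)
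7. F. Dai, Y. Xu, *The Hardy–Rellich inequality and uncertainty principle on the sphere*, Constr. Approx. 40 (2014), 141–171; with erratum, arXiv:1212.3887.
8. B. Devyver, M. Fraas, Y. Pinchover, *Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon*, arXiv:1208.2342.
9. R. L. Frank, E. H. Lieb, R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008), 925–950.
10. F. Gesztesy, M. M. H. Pang, J. Stanfill, *Bessel-type operators and a refinement of Hardy's inequality*, arXiv:2102.00106.
11. E. Giné, *The addition formula for the eigenfunctions of the Laplacian*, Adv. Math. 18 (1975), 102–107.
12. D. V. Gorbachev, V. I. Ivanov, S. Yu. Tikhonov, *Sharp Pitt inequality and logarithmic uncertainty principle for Dunkl transform in $L^2$*, J. Approx. Theory 202 (2016), 109–118.
13. P. Hake, M. Keller, F. Pogorzelski, *Optimal Hardy inequality for fractional Laplacians on the lattice*, arXiv:2601.00902.
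14. S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
15. I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977), 285–294.
16. E. H. Lieb, H.-T. Yau, *The stability and instability of relativistic matter*, Comm. Math. Phys. 118 (1988), 177–213.
17. V. Sahu, *Quantitative stability for weighted Hardy inequalities: local and nonlocal cases*, arXiv:2609.25952. (Recent stability estimates related in spirit to (3).)
18. F. Štampach, J. Waclawek, *Optimal fractional discrete Hardy inequalities on the half-line*, arXiv:2608.26936.
19. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
20. D. Yafaev, *Sharp constants in the Hardy–Rellich inequalities*, J. Funct. Anal. 168 (1999), 121–144.
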